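\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\tF}{\mathcal{F}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\point}[1]{\medskip\noindent{\bf - #1}}

\title{\bf $\Z_p$ charged branes beyond Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how non-Abelian the discrete gauge symmetry of the NSNS and RR forms can be in a 4d type II compactification without spacetime filling sources. We allow any closed spin six-manifold and any fluxes, with RR fluxes quantized in twisted K-theory. The groups previously found in this setting are Abelian or of Heisenberg type. We show that the group is always nilpotent and metabelian. Its nilpotency class is at most four in type IIA, at most three in type IIB, and at most two without $F_0$ or $F_1$ flux. All three bounds are attained. Class four occurs in weakly coupled supersymmetric AdS$_4$ vacua on $S^3/\Z_n\times S^3/\Z_n$, with $n$ odd, where two NS5-brane strings generate a group of order $n^6$. We also prove a converse: a finite group is a subquotient of the discrete gauge group of some flux background if and only if it is metabelian, has class at most four, and has cyclic fourth lower central term.
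\end{abstract}

\tableofcontents

\section{Introduction}

The $p$-form fields of string theory give rise to 4d discrete gauge symmetries in two well-known ways. One is torsion in the homology of the internal space \cite{GRW,CIM}. The other is the flux catalysis of Berasaluce-Gonz\'alez, C\'amara, Marchesano and Uranga \cite{BCMU}, in which background fluxes let wrapped branes annihilate in sets of $p$. Those authors treated single fluxes and certain pairs of fluxes on Calabi-Yau spaces, and found a discrete Heisenberg group on spaces with 1-cycles. They left open the general combination of fluxes with torsion, and asked for a classification of charges that includes fundamental strings and NS5-branes.

To our knowledge, the non-Abelian groups obtained from $p$-forms in 4d compactifications have all been of Heisenberg type, meaning that their commutators are central \cite{BCMU,BCMRU,GPR,BCDP}. The same is true of the 5d prototype \cite{GRW}, recently revisited with symmetry theories in \cite{BHH}. The closest step beyond this is \cite{BLP}, where central extensions of Heisenberg groups were found as symmetries of cascading quiver theories, whose duals are non-compact throats with 3-form flux. We know of no general result on which groups are possible.

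In this paper we consider type II theory on an arbitrary closed connected spin six-manifold $X$, with arbitrary NSNS and RR fluxes. As in \cite{BS,BCMU}, we read off the discrete gauge group $G$ from the 4d strings of finite order. Write $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$, $\gamma_1G=G$ and $\gamma_{i+1}G=[G,\gamma_iG]$. A group has class at most $c$ if $\gamma_{c+1}G=1$, so Heisenberg groups have class two. It is metabelian if $\gamma_2G$ is Abelian. A subquotient is a quotient of a subgroup. Our results are as follows.

\point{R1.} $G$ is finite, metabelian and of class at most four, and $\gamma_4G$ is cyclic. In type IIB the class is at most three. It is at most two if $F_0=0$ in type IIA, if $F_1=0$ in type IIB, or if $H_1(X,\Z)$ has no torsion. If $H_1(X,\Z)=0$, then $G$ is Abelian.

\point{R2.} The bounds two, three and four are all attained. For every odd $n\geq3$, class four is attained in ${\cal N}=1$ AdS$_4$ vacua on $S^3/\Z_n\times S^3/\Z_n$ with arbitrarily small curvature and string coupling.

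\point{R3.} A finite group $Q$ is a subquotient of $G$ for some $X$ and some fluxes if and only if $Q$ is metabelian, has class at most four, and $\gamma_4Q$ is cyclic. In particular, every finite group of class at most three occurs in this way.

\medskip

Besides the identification of $G$ with strings, the physical input is the quantization of RR fluxes in twisted K-theory \cite{Ktheory} and the Bianchi identity for the dual NSNS flux $H_7$. Given this input, R1--R3 are exact statements over the integers. We keep the metric fixed, so Kaluza-Klein symmetries are not part of $G$, and we include no orientifold planes or spacetime filling branes. As in most of \cite{BCMU}, a flux background is only required to satisfy the Bianchi identities and flux quantization. The AdS$_4$ vacua in R2 also solve the equations of motion.

Several ingredients of the framework are known. The description of charges by homotopy groups of mapping spaces is developed in \cite{SS}, and gives Heisenberg groups in \cite{KSS}. Flux monodromies around branes were related to twisted K-theory in \cite{Evslin}. The fibration of the universal axion over the other moduli is studied in \cite{APP}, and index pairings are used to compute fundamental string charges in \cite{CHTWZ}. The authors of \cite{GSS} have recently proposed a different quantization law for massive IIA, about which we make no claim.

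Section \ref{sec:general} defines $G$ and derives three rules for crossing strings. Sections \ref{sec:bounds}, \ref{sec:examples} and \ref{sec:converse} establish R1, R2 and R3 in turn, and section \ref{sec:final} lists some open questions. Appendix \ref{app:filtration} contains the homotopy theory that we need, and appendix \ref{app:groups} the group theory.

\section{Discrete gauge symmetries from general fluxes}
\label{sec:general}

\subsection{Generalities and string charges}

Cohomology has integer coefficients unless otherwise indicated. Set $\epsilon=0$ in type IIA and $\epsilon=1$ in type IIB. A flux background consists of an NSNS class $h\in H^3(X)$ and an RR class $F\in K^\epsilon_h(X)$. The rank of $F$ in type IIA is the Romans mass $F_0=m$. In type IIB the lowest component of $F$ is $F_1\in H^1(X)$.

Such a pair is described by a map $X\to\cA$, where $\cA$ is the total space of the fibration \cite{AS}
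\begin{equation}
\mathcal K_\epsilon\to\cA\to K(\Z,3)\,,\qquad \mathcal K_0=\Z\times BU\,,\quad \mathcal K_1=U\,.
\label{fibration}
\end{equation}
The structure group $BU(1)$ acts on the fibre by tensoring with line bundles. Let $\cC$ be the component of $\Map(X,\cA)$ that contains our background.

The charges of a 4d string are measured by the fluxes on $X\times S^1$, where $S^1$ encircles the string. Its D-brane and NS5-brane charges therefore define an element of
\begin{equation}
\bG=\pi_1(\cC)\,.
\end{equation}
Mapping $X$ into (\ref{fibration}) gives a fibration whose homotopy sequence is
\begin{equation}
K_h^\epsilon(X)\to\pi_2(\cC)\to H^1(X)\xrightarrow{\ \cdot F\ }K_h^{\epsilon-1}(X)\to\bG\to H^2(X)\,.
\label{sequence}
\end{equation}
Here $H^1(X)$ is regarded as a subgroup of $K^{-1}(X)$ through $U(1)\subset U$.

The last map in (\ref{sequence}) gives the NS5-brane charge $b$ of a string. Its image consists of the classes with $\ell_bF=F$, where $\ell_b$ is the line bundle with Chern class $b$. This is the Freed-Witten condition for the NS5-brane. A string with $b=0$ will be called an {\em RR string}. It is represented by the flux $F+\theta u$, where $u\in K_h^{\epsilon-1}(X)$ and $\theta$ generates $K^{-1}(S^1)$. The {\em leading term} of $u$ is its lowest class in the Atiyah-Hirzebruch filtration, which is Poincar\'e dual to the cycle wrapped by the D-brane.

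The sequence (\ref{sequence}) holds with $X$ replaced by any finite complex, and is compatible with restriction. We say that a string is {\em trivial on} $Y\subset X$ if its image in $\pi_1\Map(Y,\cA)$ is trivial. By homotopy extension, it then has a representative that is constant over $Y$.

\subsection{Fundamental strings}
\label{sec:f1}

A fundamental string (F1) is measured by $H_7$, which in type IIA obeys
\begin{equation}
dH_7=F_0F_8-F_2\wedge F_6+\tfrac12F_4\wedge F_4\,,
\label{bianchi}
\end{equation}
and similarly in type IIB. The one-loop curvature term does not contribute when the metric is fixed. A family of backgrounds over a closed oriented surface $\Sigma$ has an RR class $\tF$ on $X\times\Sigma$. The product $\tF\overline\tF$ with the complex conjugate class is untwisted. By the index theorem, the source in (\ref{bianchi}) integrates to $\frac12\ind_{X\times\Sigma}(\tF\overline\tF)$. This is one half of the degree on $\Sigma$ of the determinant line bundle
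\begin{equation}
\cL=\det\ind_X(\tF\overline\tF)\longrightarrow\cC\,.
\end{equation}
Hence the axion $\int_XB_6$, which winds once around an F1, takes values in the circle bundle of a square root of $\cL$.

We will not need to construct this square root. Let $\kappa$ be any line bundle with $\kappa^\nu\cong\cL$, where $\nu$ is $1$ or $2$. The choice $\nu=1$ always exists, and amounts to allowing half-integer F1 charge. The full group of string charges $\Gamma$ is the fundamental group of the circle bundle of $\kappa$, so that
\begin{equation}
\pi_2(\cC)\xrightarrow{\ \deg\kappa\ }\Z\to\Gamma\to\bG\to1
\label{central}
\end{equation}
is exact. The class $z$ of the fibre is central, and the F1 is $f=z^{2/\nu}$. Strings of infinite order are axionic. The discrete gauge group is
\begin{equation}
G=\{\text{elements of finite order in }\Gamma\}\,,
\end{equation}
which we show to be a finite subgroup in section \ref{sec:bounds}.

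Our arguments hold for every choice of $\kappa$. A group $\Gamma$ with $\nu=2$ has index two in the one with $\nu=1$, because one circle bundle double covers the other. The odd-order part of $G$ is therefore the same for all choices.

Define the pairing $\langle u,v\rangle=\ind_X(u\bar v)$ on $K^i_h(X)$. It vanishes if $u$ or $v$ is torsion. A particle of charge $y\in K_h^\epsilon(X)$ gives the family $\tF=F+\sigma y$ over $S^2$, where $\sigma$ is the Bott class. On this family $\deg\cL=\pm2\langle F,y\rangle$. Suppose that multiplication by $F$ is injective on $H^1(X)$, as happens when $b_1(X)=0$. Then these families exhaust $\pi_2(\cC)$, and (\ref{central}) gives
\begin{equation}
\langle f\rangle\cong\Z/r\Z\,,\qquad r\Z=\langle F,K_h^\epsilon(X)\rangle\,.
\label{order}
\end{equation}

\subsection{Crossing strings}

Crossing two strings creates their commutator. We compute all commutators with the following three rules, and use the same symbol for an element of $\Gamma$ and its image in $\bG$.

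\point{C1.} {\em If $\alpha$ has NS5-brane charge $b$ and $u$ is an RR string, then $[\alpha,u]=(\ell_b-1)u$ in $\bG$. This holds on any finite complex.}

\smallskip
In a fibration, conjugation by a loop in the total space acts on loops in the fibre by the monodromy. Here the monodromy is $u\mapsto\ell_bu$, which fixes our sign convention for $b$. The change of base point in the fibre has no effect, since the fibre is an H-space.

\point{C2.} {\em If $\alpha$ is trivial on a subcomplex $A$ and $\beta$ is trivial on a subcomplex $B$, then $[\alpha,\beta]$ is trivial on $A\cup B$. If $A\cup B=X$, then $[\alpha,\beta]=1$ in $\Gamma$.}

\smallskip
Choose representatives that are constant over $A$ and over $B$, respectively. Define a family over $T^2$ by using $\alpha$ along the first circle over $B$, and $\beta$ along the second circle over $A$. The two definitions agree over $A\cap B$, so the loops commute on $A\cup B$.

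Now let $A\cup B=X$. Denote by ${\cal E}$, ${\cal E}_\alpha$, ${\cal E}_\beta$ and ${\cal E}_0$ the classes $\tF\overline\tF$ of this family, of the two loops and of the background, all pulled back to $X\times T^2$. The difference ${\cal E}-{\cal E}_\alpha$ is trivialized over $B$, and over $A$ it is ${\cal E}_\beta-{\cal E}_0$. By excision, ${\cal E}={\cal E}_\alpha+{\cal E}_\beta-{\cal E}_0$. Each term is independent of one of the circles, so $\deg\cL=0$ on $T^2$. The commutator in $\Gamma$ is $z^{\pm\deg\kappa}=1$.

\point{C3.} {\em Let $U\subset X$ be a compact submanifold of codimension zero, possibly all of $X$. Suppose that $\alpha$ restricts on $U$ to the RR string $u\in K^{\epsilon-1}_h(U)$, and that $\beta$ is the RR string of a class $v\in K_h^{\epsilon-1}(U,\partial U)$. Then in $\Gamma$}
\begin{equation}
[\alpha,\beta]=f^{\pm\langle u,v\rangle}\,.
\end{equation}

Choose a representative $\tF_\alpha$ of $\alpha$ that equals $F+\theta_1u$ over $U$, with constant twist there. Then $\tF=\tF_\alpha+\theta_2v$ is a family over $T^2$ that restricts to the two loops. In $\ind(\tF\overline\tF)$, the term without $v$ vanishes because it is independent of the second circle. The term quadratic in $v$ vanishes because $\theta_2^2=0$. The two cross terms are equal, since the index pairing is symmetric in eight dimensions. They are supported in $U$, and each equals $\pm\langle u,v\rangle$. Thus $\deg\kappa=\pm(2/\nu)\langle u,v\rangle$, as claimed.

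This is the Hanany-Witten effect \cite{HW} in a local form. It applies even if $\alpha$ carries NS5-brane charge away from $U$.

\subsection{Recovering flux catalysis}
\label{sec:recover}

Take a Calabi-Yau space with $b_1=0$, torsion-free homology and $h=0$. The pairing is unimodular, so (\ref{order}) says that F1s are conserved modulo the greatest common divisor of all RR flux quanta. For $F_2$ quanta $p_k$ with greatest common divisor $p$, ref.~\cite{BCMU} quotes $\Z_q$ with $q=\sum_kp_k^2/p$. That is the unbroken subgroup of one particular $U(1)$. Its subgroup $\Z_{q/p}$ lies in the unbroken torus, and the quotient is the $\Z_p$ found here.

The Heisenberg groups of \cite{BCMU} are also easily recovered. Take type IIA on ${\rm K3}\times T^2$, with $h=0$ and $F=pw$. Here $w=\ell-1$, and $\ell$ is a line bundle on K3 with $c_1^2=2$. Multiplication by $F$ is injective on $H^1(X)$ and $w$ is primitive, so $f$ has order $p$. Let $a,a'$ generate $H^1(T^2)$. By (\ref{sequence}), the RR strings $aw$ and $a'w$ have order $p$ in $\bG$, so they lie in $G$. By C3, their commutator is $f^{\pm2}$. For $p\geq3$ this is non-trivial, so the bound two in R1 is attained.

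\section{Bounds on non-Abelian discrete gauge symmetries}
\label{sec:bounds}

In this section we prove R1. The bounds are collected in table \ref{tab:bounds}.

\subsection{A filtration of the string charges}

Triangulate $X$. Let $\bG^q$ consist of the strings that are trivial on the $(q-1)$-skeleton $X^{(q-1)}$, and let $\Gamma^q$ be its preimage in $\Gamma$. Then $\Gamma^7=\langle z\rangle$, and $\Gamma/\Gamma^1$ embeds in $\pi_1\cA$. In appendix \ref{app:filtration} we derive, for $p,q\geq1$,
\begin{gather}
\Gamma^q/\Gamma^{q+1}\ \text{is a subquotient of}\ H^q(X,\pi_{q+1}\cA)\,,\label{graded}\\
[\Gamma^p,\Gamma^q]\subset\Gamma^{p+q}\,,\qquad [\Gamma^p,\Gamma^q]=1\ \text{ if }\ p+q\geq7\,.\label{bracket}
\end{gather}

The homotopy groups of $\cA$ follow from (\ref{fibration}). The only connecting map that can be non-zero is $\pi_3K(\Z,3)\to\pi_2BU$ in type IIA. It is multiplication by $m$, because tensoring a class of rank $m$ by $\ell$ shifts its first Chern class by $mc_1(\ell)$. This gives
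\begin{equation}
\begin{array}{l|ccccccc}
&\pi_1&\pi_2&\pi_3&\pi_4&\pi_5&\pi_6&\pi_7\\ \hline
\text{IIA},\ m=0&0&\Z&\Z&\Z&0&\Z&0\\
\text{IIA},\ m\neq0&0&\Z_{|m|}&0&\Z&0&\Z&0\\
\text{IIB}&\Z&0&\Z^2&0&\Z&0&\Z
\end{array}
\label{homotopy}
\end{equation}
Since $\pi_1\cA$ is torsion-free, $G\subset\Gamma^1$. By (\ref{graded}) and (\ref{bracket}), $\Gamma^1$ is finitely generated and nilpotent. The elements of finite order in such a group form a finite subgroup \cite{Robinson}. Hence $G$ is a finite nilpotent group.

\subsection{Type IIA without Romans mass}

The quotient $\Gamma/\Gamma^2$ embeds in $\pi_1\Map(X^{(1)},\cA)=H^1(X^{(1)},\pi_2\cA)$. For $m=0$ this group is torsion-free, so $G\subset\Gamma^2$. Also $\Gamma^4=\Gamma^5$, because $\pi_5\cA=0$. Therefore
\begin{equation}
\gamma_2G\subset\Gamma^5\,,\qquad\gamma_3G\subset[\Gamma^2,\Gamma^5]=1\,.
\end{equation}

\subsection{Massive IIA}

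For $m\neq0$ the group $\pi_2\cA$ is finite, and $G$ need not lie in $\Gamma^2$. Now (\ref{homotopy}) gives $\Gamma^2=\Gamma^3$, $\Gamma^4=\Gamma^5$ and $\Gamma^6=\Gamma^7$. Therefore
\begin{equation}
\gamma_2G\subset\Gamma^3\,,\qquad\gamma_3G\subset\Gamma^5\,,\qquad\gamma_4G\subset\langle z\rangle\,,\qquad\gamma_5G=1\,.
\end{equation}
In particular, $\gamma_4G$ is cyclic.

To see that $G$ is metabelian, take $\alpha\in G\cap\Gamma^3$. Its NS5-brane charge vanishes, since $H^2(X)\to H^2(X^{(2)})$ is injective. So $\alpha$ is an RR string $u$. By (\ref{sequence}) for $X^{(2)}$, the restriction of $u$ to $X^{(2)}$ is $a'F$ for some $a'\in H^1(X^{(2)})=H^1(X)$. Subtracting $a'F$, we may assume that $u$ vanishes on $X^{(2)}$.

Since $\alpha$ has finite order, $ju=aF$ for some $j>0$ and $a\in H^1(X)$. Restricting this equation to any loop $\delta$ gives $m\int_\delta a=0$. Thus $a=0$, and $u$ is torsion. By C3 with $U=X$, any two such strings commute. Hence $G\cap\Gamma^3$ is Abelian, and so is its subgroup $\gamma_2G$.

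\subsection{Type IIB}

Since $\pi_2\cA=0$, we have $G\subset\Gamma^1=\Gamma^2$. Therefore
\begin{equation}
\gamma_2G\subset\Gamma^4\,,\qquad\gamma_3G\subset\Gamma^6\,,\qquad\gamma_4G\subset[\Gamma^2,\Gamma^6]=1\,.
\end{equation}
A group of class at most three is metabelian, because $[\gamma_2G,\gamma_2G]\subset\gamma_4G$.

Suppose now that $F_1=0$, so that $X\to\cA$ is trivial on fundamental groups. We show that any $\alpha\in G$ commutes with any $\beta\in\Gamma^4$. A trivialization of $\beta$ over $X^{(3)}$ has an obstruction class in $H^4(X,\pi_5\cA)=H^4(X)$. Represent its Poincar\'e dual by a non-empty connected closed oriented surface $\Sigma\subset X$. Let $A$ be a closed tubular neighbourhood of $\Sigma$, and $B$ the closure of its complement.

The obstruction class vanishes on $B$, and the next obstruction vanishes because $\pi_6\cA=0$. Thus $\beta$ is trivial on the 5-skeleton of $B$. Since $B$ is a connected six-manifold with boundary, it deformation retracts onto a complex of dimension at most five. So $\beta$ is trivial on $B$.

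On the other hand, the background is null-homotopic on $\Sigma$, because $F_1=0$ and $\pi_2\cA=0$. Hence $\pi_1\Map(\Sigma,\cA)$ is an extension of $\pi_1\cA=\Z$ by $H^2(\Sigma,\pi_3\cA)=\Z^2$, and is torsion-free. So $\alpha$ is trivial on $A$. Rule C2 gives $[\alpha,\beta]=1$, and therefore $\gamma_3G=1$.

\subsection{The role of 1-cycles}

If $H_1(X)$ is torsion-free, then so is $H^2(X)$. Every element of $G$ then has zero NS5-brane charge and is an RR string. By C3, all commutators are central. If $H_1(X)=0$, the map $K_h^{\epsilon-1}(X)\to\bG$ is also injective. The elements of $G$ then come from torsion classes, and they commute by C3. This completes the proof of R1.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}
\hline
{\bf Background}&{\bf Maximal class}&{\bf Attained on}\\ \hline\hline
No $F_0$ or $F_1$ flux&2&${\rm K3}\times T^2$\\ \hline
IIB with $F_1\neq0$&3&$S^1\times S^5/\Z_p$\\ \hline
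IIA with $F_0\neq0$&4&$S^3/\Z_n\times S^3/\Z_n$\\ \hline
\end{tabular}
\caption{Sharp bounds on the nilpotency class of $G$. Class greater than two also requires torsion 1-cycles.}
\label{tab:bounds}
\end{table}

\section{Combining fluxes and torsion}
\label{sec:examples}

We now construct groups of class three and four, which completes R2. Throughout this section and the next, $h=0$.

\subsection{NS5-brane strings on lens spaces}
\label{sec:lens}

Let $S$ be $S^3/\Z_n$ or $S^5/\Z_n$, with $\Z_n$ acting by scalar multiplication. Let $x\in H^1(S,\Z_n)$ be the standard generator, and $\ell$ the corresponding flat line bundle. The integral Bockstein of $x$ is $b=c_1(\ell)$. For $k\geq1$, consider the flat bundle
\begin{equation}
W=(1\oplus\ell\oplus\dots\oplus\ell^{n-1})^{\oplus k}\,,\qquad m={\rm rank}\,W=nk\,.
\end{equation}
Cyclic permutation of the summands gives a parallel isomorphism $P:\ell\otimes W\to W$ with $P^n=1$. Thus $\Z_n$ acts on the projective bundle of $W$, and we obtain a $PU(m)$ bundle on $S\times B\Z_n$.

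Restrict this bundle to the 2-skeleton $M_n=S^1\cup_nD^2$ of $B\Z_n$. It defines a twisted K-theory class ${\cal W}$ on $S\times M_n$. Over $S^1\subset M_n$ this is a string in the background $W$, whose $n$-th power is trivial in $\pi_1\Map(S,\cA)$. With a suitable orientation, its NS5-brane charge is $b$.

On a loop $\delta$ in $S$ the NS5-brane charge vanishes, so this string restricts to an RR string. To find it, trivialize $\ell$ over $\delta$. Then $P$ becomes an ordinary automorphism of $W$, and its class in $K^{-1}(\delta)=\Z a$ is the winding number of $\det P$. Now $\det P$ is a parallel section of $\ell^{-m}$, and $\ell$ has holonomy $\exp(2\pi i\,x(\delta)/n)$. The winding number is therefore $\pm m\,x(\delta)/n$, and the restricted string is
\begin{equation}
\pm\,k\,x(\delta)\,a\pmod{ma}\,.
\label{onloop}
\end{equation}
Physically, the Romans mass attaches $nk$ D6-branes to an NS5-brane on a cycle of order $n$. These close up on $k$ copies of a chain, and $x(\delta)$ counts the intersections of $\delta$ with that chain.

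\subsection{Massive IIA on a product of lens spaces}
\label{sec:product}

Let $X_n=S_1\times S_2$, with $S_i=S^3/\Z_n$, and take
\begin{equation}
F=m+N[{\rm pt}]\,,\qquad m=nk\,,\qquad k(n-1)\ \text{even}\,,\qquad n\mid N\,.
\label{background}
\end{equation}
Here $[{\rm pt}]$ is the K-theory class of a point, so $N$ is the $F_6$ flux. Denote by $x_i$, $b_i$, $\ell_i$ the pullbacks from $S_i$.

By the K\"unneth theorem,
\begin{equation}
H^1=0\,,\quad H^2=\Z_n^2\,,\quad H^3=\Z^2\oplus\Z_n\,,\quad H^4=\Z_n\,,\quad H^5=\Z_n^2\,.
\end{equation}
The torsion of $H^3$ is generated by the integral Bockstein $t$ of $x_1x_2$. Its reduction modulo $n$ is $b_1x_2-x_1b_2$. Orienting $X_n$ so that $\int x_1b_1x_2b_2=1$, we find
\begin{equation}
\int_{X_n}x_j\,b_i\,t=\begin{cases}1&i\neq j\\0&i=j\end{cases}\pmod n\,.
\label{triple}
\end{equation}
In particular, $b_1t$ and $b_2t$ form a basis of $H^5$.

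The Atiyah-Hirzebruch differentials vanish. Indeed, classes in $H^0$ and $H^2$ lift to K-theory, and the only other possible differential has torsion image in $H^6=\Z$. So $\Tor K^{-1}(X_n)$ has order $n^3$, and is an extension of $\langle t\rangle$ by $H^5$. Moreover $K^0(X_n)$ is generated modulo torsion by $1$ and $[{\rm pt}]$. By (\ref{order}), the order of $f$ is $r=\gcd(m,N)$.

\point{The generators.} On $S_i$, the bundle $W$ has $c_1=\frac12kn(n-1)b=0$, so it is topologically trivial. Thus ${\cal W}_i+N[{\rm pt}]$ is a family over $M_n$ based at $F$. The second term is well defined because $H^3(M_n)=0$.

The bundle $\cL$ is trivial on this family. The term ${\cal W}_i\overline{\cal W}_i$ has zero index, since it is constant along the other factor, which has odd dimension. The remaining terms are multiples of $N$, and $N$ annihilates $H^2(M_n)=\Z_n$. It follows that $c_1(\kappa)\in\Z_n$ has order at most two. We can therefore lift the loop $S^1\subset M_n$ to an element $g_i\in\Gamma$ with
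\begin{equation}
g_i^n=1\quad(n\ \text{odd})\,,\qquad g_i^n\in\{1,z^{n/2}\}\quad(n\ \text{even})\,.
\label{gn}
\end{equation}
Hence $g_i\in G$, and its NS5-brane charge is $b_i$. Define
\begin{equation}
c=[g_1,g_2]\,,\qquad d_i=[g_i,c]\,,\qquad e=[g_1,d_2]\,.
\label{cde}
\end{equation}

\point{First crossing.} The string $c$ has finite order and no NS5-brane charge, so it comes from a class in $\Tor K^{-1}(X_n)$. To compute its leading term, restrict to $Y=S_1\times\delta$, where $\delta$ is a loop in $S_2$ with $x_2(\delta)=1$. By (\ref{onloop}), $g_2$ restricts to the RR string $\pm ka$. Rule C1 gives
\begin{equation}
c|_Y=\pm k(\ell_1-1)a\quad\text{in}\quad K^{-1}(Y)/\Z\,ma\,.
\end{equation}
Both sides are torsion classes, while $ma$ has infinite order, so the equality holds in $K^{-1}(Y)$. Since $t|_Y=b_1a$ has order $n$, the leading term of $c$ in $H^3(X_n)$ is $\pm kt$.

\point{Second crossing.} By C1, $d_i$ is the RR string $(\ell_i-1)c$. It lies in the subgroup $H^5\subset K^{-1}(X_n)$, where it equals $\pm kb_it$. It is thus the Thom class of an embedded loop $\delta_i$ Poincar\'e dual to $\pm kb_it$.

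\point{Third crossing.} Apply C3 with $U$ a tubular neighbourhood of $\delta_i$. By (\ref{onloop}), $[g_j,d_i]=f^{\pm kx_j(\delta_i)}$. Using (\ref{triple}),
\begin{equation}
[g_1,d_1]=[g_2,d_2]=1\,,\qquad e=f^{\pm k^2}\,.
\label{top}
\end{equation}
These strings are listed in table \ref{tab:strings}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
{\bf String}&{\bf Brane}&{\bf Cycle}&{\bf Charge}\\ \hline\hline
$g_i$&NS5&torsion 4-cycle&$b_i$\\ \hline
$c=[g_1,g_2]$&D4&torsion 3-cycle&$\pm kt$\\ \hline
$d_i=[g_i,c]$&D2&torsion 1-cycle&$\pm kb_it$\\ \hline
$e=[g_1,d_2]$&F1&$-$&$\pm k^2$\\ \hline
\end{tabular}
\caption{Strings created by successive crossings in massive IIA on $X_n$.}
\label{tab:strings}
\end{table}

\point{The remaining relations.} Let $T\subset G$ be the preimage of $\Tor K^{-1}(X_n)$. It is normal, it is Abelian by C3, and it contains $c$, $d_i$ and $z$. Write it additively, and set $D_i=[g_i,\,\cdot\,]$, so that conjugation by $g_i$ acts as $1+D_i$. The operators $D_1$ and $D_2$ commute, because $c$ acts trivially on $T$. Hence
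\begin{equation}
[g_2,d_1]=[g_1,d_2]=e\,.
\label{jacobi}
\end{equation}
By (\ref{top}), $D_i^2c=0$. Since $g_i^n$ is central, $(1+D_i)^nc=c$, which gives $nd_i=0$ and then $ne=0$. Finally, $[g_1^n,g_2]=1$ reads
\begin{equation}
0=\sum_{j=0}^{n-1}(1+D_1)^jc=nc+\binom n2d_1\,.
\end{equation}
In multiplicative notation we have obtained
\begin{equation}
d_i^n=e^n=c^{2n}=1\,,\qquad c^n=1\quad(n\ \text{odd})\,.
\label{orders}
\end{equation}

\subsection{Supersymmetric AdS$_4$ vacua}

Take $n\geq3$ odd and $k=1$, so that $r=n$. By the relations above, every element of $G_n=\langle g_1,g_2\rangle$ has the form
\begin{equation}
g_1^{a_1}g_2^{a_2}c^{a_3}d_1^{a_4}d_2^{a_5}e^{a_6}
\label{normal}
\end{equation}
with $a_j\in\Z_n$. Reading the charges in table \ref{tab:strings} from top to bottom shows that these $n^6$ elements are distinct. Since $e\neq1$, the group $G_n$ has class four.

By (\ref{sequence}), $\bG$ has at most $n^3\cdot n^2$ elements of finite order. So $G=G_n\langle z\rangle$. This means that $G=G_n$ for $\nu=2$, and $G=G_n\times\Z_2$ for $\nu=1$. In either case $G_n$ is the odd-order part of $G$.

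These backgrounds are realized by the nearly K\"ahler vacua of \cite{BC}. We use the form given in \cite{Tomasiello}, eqs.~(2.2) and (2.6). Any $SU(3)$-structure with $dJ=2\tilde\mu\,{\rm Re}\,\Omega$ and $d\Omega=-\frac{4i}3\tilde\mu J^2$ gives a source-free ${\cal N}=1$ AdS$_4$ solution, with $\tilde\mu^2=15\mu^2$ and
\begin{equation}
\begin{gathered}
H=2\mu\,{\rm Re}\,\Omega\,,\qquad g_sF_0=5\mu\,,\\
g_sF_2=\tfrac13\tilde\mu J\,,\qquad g_sF_4=\tfrac32\mu J^2\,,\qquad g_sF_6=-\tfrac12\tilde\mu J^3\,.
\end{gathered}
\end{equation}
The space $S^3\times S^3=SU(2)^3/SU(2)_{\rm diag}$ has such a structure, invariant under $SU(2)^3$. A subgroup $\Z_n\times\Z_n$ of the first two factors acts freely, by left multiplication on the two spheres. So the solution descends to $X_n$.

It remains to quantize the fluxes. We have $H=dB$ with $B=(\mu/\tilde\mu)J$ globally defined, so we may take $h=0$. The Page fluxes $e^{-B}\sum_jF_{2j}$ of degrees two and four have no periods, since $b_2(X_n)=b_4(X_n)=0$. The component of degree six is
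\begin{equation}
-\frac{\tilde\mu}{g_s}\Big(\frac12+\frac1{10}-\frac1{135}\Big)J^3=-\frac{16\,\tilde\mu}{27g_s}J^3\neq0\,.
\end{equation}
Let $R\propto1/|\tilde\mu|$ be the radius in string units. The two quantization conditions are $m\propto1/(g_sR)$ and $|N|\propto R^5/(n^2g_s)$. They are solved by
\begin{equation}
R\propto(n^2|N|/m)^{1/6}\,,\qquad g_s\propto1/(mR)\,.
\end{equation}
The torsion part of $F$ does not enter the field equations, and we choose it as in (\ref{background}). Taking $m=n$ and $|N|$ a large multiple of $n$ makes both the curvature and the coupling arbitrarily small.

The particle spectrum gives a check. Consider a character of $\langle c,d_1,d_2,e\rangle$ that is faithful on $\langle e\rangle$. By (\ref{jacobi}), its orbit under $g_1,g_2$ has $n^2$ elements, so it induces an irreducible representation of $G_n$ of dimension $n^2$. The particle of unit charge under $\langle f\rangle$ is $F/n$, a D6-brane on $X_n$ with D0-brane charge \cite{BCMU}. It indeed has $n^2$ choices of Wilson line.

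\subsection{Type IIB with $F_1$ flux}

Let $p$ be an odd prime and $X=S^1\times S$, with $S=S^5/\Z_p$. Let $a_0$ generate $K^{-1}(S^1)$. Take $F=a_0W$, with $W$ as in section \ref{sec:lens} and $k=1$. This background has $p$ units of $F_1$ flux.

We first find the order of $f$. Modulo torsion $F=pa_0$, so $\langle F,K^1(X)\rangle=p\Z$. Since $a_0F=0$, the sequence (\ref{sequence}) provides one further generator of $\pi_2(\cC)$, which maps to $a_0\in H^1(X)$. We can take it to be $\tilde a_0W$, where $\tilde a_0$ is the corresponding twisted class on $S^1\times S^2$. For this family, $\tF\overline\tF$ is a product of even classes on two manifolds of odd dimension, so its index vanishes. Hence $f$ has order $p$.

The family $a_0{\cal W}$ gives a string $g\in G$ with NS5-brane charge $b$. The torsion class $y=\ell-1$ gives an RR string in $G$, which is a D5-brane. By C1, $[g,y]$ is the RR string of class $(\ell-1)^2$, with leading term $b^2$. This is the Thom class of $\Sigma=S^1\times\delta$, where $\delta$ generates $\pi_1(S)$, and describes a D3-brane on $\Sigma$.

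By (\ref{onloop}), $g$ restricts near $\Sigma$ to the RR string $\pm a_0a$, the class of a point in $\Sigma$. Rule C3 then gives
\begin{equation}
[g,[g,y]]=f^{\pm1}\neq1\,.
\end{equation}
Thus $G$ has class three. This completes the proof of R2.

\section{Engineering general discrete gauge groups}
\label{sec:converse}

The three conditions in R3 pass to subgroups and quotients, so they are necessary by R1. We prove sufficiency using connected sums of the spaces $X_n$.

Let $E$ be the metabelian group on generators $g_1,g_2$ subject only to $[g_i,d_i]=1$, with $c$, $d_i$, $e$ defined as in (\ref{cde}). Its elements are the words (\ref{normal}) with integer exponents. Let $\Lambda$ be the product of $I$ copies of $E$, with their central elements $e$ identified. Let $\Lambda^{(s)}$ be the subgroup generated by all $s$-th powers. In appendix \ref{app:groups} we prove the following statement.

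\point{Reduction to $\Lambda$.} {\em If $Q$ satisfies the conditions in R3, there are integers $I,s\geq1$ such that $Q$ is a subquotient of $\rho(\Lambda)$ for every homomorphism $\rho$ with $\ker\rho\subset\Lambda^{(s)}$.}

\medskip

It remains to realize such a $\rho$. Take massive IIA with
\begin{equation}
X=\underbrace{X_n\,\#\cdots\#\,X_n}_{I\ \text{copies}}\,,\qquad n=16s\,,\qquad F=2n\,.
\end{equation}
On each summand this is (\ref{background}) with $k=2$ and $N=0$. By (\ref{order}), $f$ has order $2n$, so $z^{4n}=1$.

Let $q_j:X\to X_n$ collapse all summands but the $j$-th. Pullback by $q_j$ maps families on $X_n$ to families on $X$, and it preserves $\cL$. Indeed, $q_j$ is spin bordant to the disjoint union of the identity of $X_n$ and constant maps from the other summands. The constant maps contribute nothing, since the untwisted Dirac index vanishes in six dimensions. Using on $X_n$ the $\kappa$ induced from $X$, we obtain homomorphisms $\Gamma(X_n)\to\Gamma(X)$ that preserve $z$.

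A string pulled back by $q_j$ is trivial outside the $j$-th summand, because $\pi_1\cA=0$. By C2, strings from different summands commute. Each summand satisfies the relations of $E$, with the same element $e=f^{\pm4}$. We therefore have a homomorphism $\rho:\Lambda\to G$.

Let $w\in\ker\rho$. Write it as a product of words $g_1^{a_1}g_2^{a_2}c^{a_3}d_1^{a_4}d_2^{a_5}$, one for each summand, times a single factor $e^{a_6}$. In degrees one to five, the cohomology of $X$ is the direct sum over the summands. We can thus apply table \ref{tab:strings} to each summand separately.

\begin{enumerate}
\item The NS5-brane charge of $\rho(w)$ vanishes, so $n$ divides $a_1$ and $a_2$. By (\ref{gn}), the factors $g_i^{a_i}$ map to powers of $z$ of order dividing $8$. All factors of $\rho(w)$ now commute, by C3.
\item The leading term in $H^3$ vanishes, so $2a_3t=0$ and $n/2$ divides $a_3$. By (\ref{orders}), $\rho(c)^{4a_3}=1$.
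\item The class of $\rho(w)^4$ in $H^5$ vanishes, so $n$ divides $8a_4$ and $8a_5$. By (\ref{orders}), the factors $\rho(d_1)^{a_4}$ and $\rho(d_2)^{a_5}$ have order dividing $8$.
\item Finally, $1=\rho(w)^8=f^{\pm32a_6}$, so $n/16$ divides $a_6$.
\end{enumerate}

All exponents are multiples of $s=n/16$. Hence $w\in\Lambda^{(s)}$, which proves R3.

\section{Final remarks}
\label{sec:final}

We have found sharp bounds on the discrete gauge symmetries of type II $p$-forms, and determined exactly which finite groups appear as their subquotients. The bounds show why $p$-form constructions with only fluxes, or only torsion, stop at Heisenberg groups. To go further one needs torsion 1-cycles together with $F_0$ or $F_1$ flux. With a Romans mass, two NS5-brane strings create a D4-brane when they cross, and further crossings create D2-branes and then fundamental strings.

Several questions remain open. Result R3 characterizes the subquotients of $G$, but does not list the groups $G$ themselves, and we do not claim that the connected sums used there solve the equations of motion. The same caveat applies to the type IIB example. Orientifolds, isometries and general $SL(2,\Z)$ monodromies would need a separate analysis. Finally, holography suggests that the 3d ${\cal N}=1$ theories dual to the vacua on $X_n$ have $G_n$ as a global symmetry, for suitable boundary conditions. Finding this group in the field theory would test the K-theory quantization of massive IIA.

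\appendix

\section{The skeleton filtration}
\label{app:filtration}

The arguments here are classical for mapping spaces \cite{Federer,Whitehead}. The additional point is that they extend to the F1 charge, through C2.

Let $\alpha\in\bG^q$, and choose a null-homotopy over $X^{(q-1)}$. The obstruction to extending it over the $q$-cells is a cocycle with values in $\pi_{q+1}\cA$. In type IIB these coefficients form a local system determined by $F_1$. The class of the cocycle is natural under restriction. If it vanishes, the null-homotopy can be modified on the $(q-1)$-cells and then extended, so $\alpha\in\bG^{q+1}$. The class is additive under composition of loops with chosen null-homotopies. Thus $\bG^q/\bG^{q+1}$ is a quotient of a subgroup of $H^q(X,\pi_{q+1}\cA)$, which is (\ref{graded}).

For (\ref{bracket}), let $Y=X^{(p+q-1)}$. Each simplex in the barycentric subdivision of $Y$ is the join of two possibly empty faces. One lies in $X^{(p-1)}$. The other is spanned by barycentres of simplices of distinct dimensions between $p$ and $p+q-1$, so it has dimension at most $q-1$. Cutting every join at its midpoint gives $Y=A\cup B$, where $A$ and $B$ deformation retract onto complexes of dimension at most $p-1$ and $q-1$.

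By cellular approximation, any $\alpha\in\Gamma^p$ is trivial on $A$, and any $\beta\in\Gamma^q$ is trivial on $B$. Rule C2 gives $[\alpha,\beta]\in\Gamma^{p+q}$. If $p+q\geq7$, then $Y=X$, and C2 gives $[\alpha,\beta]=1$.

\section{Metabelian groups of class four}
\label{app:groups}

Here we prove the reduction to $\Lambda$ stated in section \ref{sec:converse}. We use three standard facts.

\point{F1.} The commutator subgroup of the free metabelian group on $g_1,g_2$ is the free $\Z[g_1^{\pm1},g_2^{\pm1}]$-module on $c=[g_1,g_2]$. (It is the first homology of the square grid in the plane.)

\point{F2.} Let $M$ be the free metabelian group of class four on $d\geq2$ generators. The groups $M_i=\gamma_iM/\gamma_{i+1}M$ are free Abelian of finite rank, and $M_i\otimes\Q$ is the degree $i$ part of the free metabelian Lie algebra for $i\leq4$ \cite{Chen}. For $i=1,2,3,4$, these are the irreducible $GL_d(\Q)$-modules with partitions $(1)$, $(1,1)$, $(2,1)$, $(3,1)$. The free Lie algebra has just one further summand in these degrees, $(2,1,1)$, spanned by brackets of two commutators \cite{Reutenauer}.

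\point{F3.} Every subgroup of a finitely generated nilpotent group is an intersection of subgroups of finite index. This is a theorem of Mal'cev, see \cite[5.4.16]{Robinson}.

\medskip

By F1, $\gamma_2E$ is the module $\Z[D_1,D_2]/(D_1^2,D_2^2)$ generated by $c$. It is free Abelian on $c,d_1,d_2,e$. So $E$ has class four, and its lower central quotients $E_i$ are $\Z^2,\Z,\Z^2,\Z$. The automorphism $\tau$ that exchanges $g_1$ and $g_2$ sends $c$ to $c^{-1}$, and hence $e$ to $e^{-1}$.

A homomorphism $\psi:M\to E$ induces maps $\psi_i:M_i\to E_i$. Fix $i\leq4$, and consider the common kernel of all the $\psi_i$. It is preserved by every endomorphism of $M$. Every integer $d\times d$ matrix is induced by such an endomorphism, so the rational span of the kernel is a $GL_d(\Q)$-submodule. This submodule is proper, because $M$ surjects onto $E$. By F2 it is zero.

This has two consequences. First, finitely many $\psi$ are jointly injective on $M_1$, $M_2$ and $M_3$. They therefore embed $M/\gamma_4M$ in a product of copies of $E/\langle e\rangle$. Second, the functionals $\psi_4:M_4\to\langle e\rangle=\Z$ span ${\rm Hom}(M_4,\Q)$.

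Now let $Q$ be a finite metabelian group of class at most four, with $\gamma_4Q$ cyclic. Choose $d$ and a surjection $\pi:M\to Q$. Since $M_4=\gamma_4M$ is free Abelian and $\gamma_4Q$ is cyclic, the restriction of $\pi$ to $M_4$ factors through a homomorphism $\varphi:M_4\to\Z$. By the second consequence, there is a finite list $\psi^1,\dots,\psi^I$ with
\begin{equation}
\sum_j\psi^j_4=C\varphi\,,\qquad C\in\Z_{>0}\,.
\label{sum}
\end{equation}
Here we clear denominators, repeat terms as needed, and absorb minus signs by replacing $\psi$ with $\tau\psi$. Adding a pair $\psi,\tau\psi$ to the list does not change (\ref{sum}). By the first consequence, we may therefore assume that the list also embeds $M/\gamma_4M$.

Let $\Psi:M\to\Lambda$ be the homomorphism induced by $(\psi^1,\dots,\psi^I)$. Its kernel lies in $M_4$, where $\Psi=e^{C\varphi}$. So $\ker\Psi=\ker\varphi\subset\ker\pi$. Thus $Q\cong H/H_0$, with $H=\Psi(M)$ and $H_0=\Psi(\ker\pi)$.

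By F3, there is a subgroup $\Lambda_0\supset H_0$ of finite index in $\Lambda$ that misses each of the finitely many non-trivial cosets of $H_0$ in $H$. Hence $H\cap\Lambda_0=H_0$. Choose $s$ with $\Lambda^{(s)}\subset\Lambda_0$, for instance the index of the normal core of $\Lambda_0$. If $\ker\rho\subset\Lambda^{(s)}$, then $H\cap\ker\rho\subset H_0$, and $\rho(H)$ surjects onto $Q$. This proves the claim.

\end{document}
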